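\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\Lc{\mathcal{L}}
\def\Kc{\mathcal{K}}
\def\eps{\varepsilon}
\def\ep{\hbox{ }\hfill$\Box$\medskip}
\allowdisplaybreaks

\begin{document}

\title{Optimal thresholds in the slow server problem at critical load:\\
an ergodic Bellman equation approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long run average control of a queue with one fast server and any number of slow servers, when the arrival rate equals the fast rate and the slow rates are small. We prove that a threshold policy is optimal, and we compute every threshold up to an error that vanishes before rounding. Each busy slower server lowers a threshold by an explicit amount, and these amounts add up. Hence the dependence of the thresholds on the slower servers, discovered by Weber, is not bounded by one job, nor by any constant: with $10m+2$ servers it can reach $m+1$ jobs. The proofs rest on comparison principles for differences of the relative value function, and need no supermodularity.
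\end{abstract}

\noindent{\bf MSC Classification}: 90B22, 90C40, 93E20, 60K25.

\medskip
\noindent{\bf Keywords}: slow server problem, heterogeneous servers, ergodic Bellman equation, threshold policy, heavy traffic, optimal stopping.

\section{Introduction}

Consider a queue with Poisson arrivals of rate one. It is served by a fast exponential server of rate one and by $L$ slow exponential servers of rates $\mu_1>\dots>\mu_L$. Service is not preemptive. The controller decides when to use the slow servers, in order to minimize the long run average number of jobs in the system. The optimal cost $g$ and the relative value function $V$ solve the ergodic Bellman equation
\begin{equation}\label{bellman}
\min\Big\{x+|S|-g+\Lc V(x,S),\ \min_{k\notin S}\big[V(x-1,S\cup\{k\})-V(x,S)\big]\Big\}=0 .
\end{equation}
Here $S$ is the set of busy slow servers, $x$ is the number of other jobs, and $\Lc$ is the generator of the system when no job is assigned to a slow server. The inner minimum is absent when $x=0$.

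With general rates, this is the \emph{slow server problem}. For two servers, Lin and Kumar \cite{LK} proved that the slow one should be used exactly when the queue exceeds a threshold. Other proofs are in \cite{Wal,K95}. For more servers, threshold policies are optimal when there are no arrivals \cite{ACGT} or few arrivals \cite{RM}. The general case is open: the arguments of \cite{Ryk,LV} were shown to be incomplete in \cite{VZ}, see also \cite{K22}. The case of one fast and two identical slow servers was settled recently in \cite{Wang}.

Without arrivals, the threshold of a server does not depend on which slower servers are busy. Weber \cite{Web} showed by an example that this fails once there are arrivals. The later literature usually neglects this dependence and describes it, with reference to \cite{Web}, as amounting to at most one job, see for instance \cite{Efr}. We recall this expectation from secondary accounts and do not rely on its wording. It has two readings:
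\begin{itemize}
\item[{\bf (W1)}] Changing the state of one slower server changes a threshold by at most one.
\item[{\bf (W2)}] The values taken by a threshold, over all states of the slower servers, differ by at most one.
\end{itemize}
It is {\bf (W2)} that would justify working with a single threshold per server.

Our purpose is to determine the size of this dependence. We take $\mu_k=\eps\theta_k$, with $L$ and $\theta_1>\dots>\theta_L>0$ fixed and $\eps$ small. Our first result is that a threshold policy is optimal: if $j$ is the fastest idle slow server, a job is sent to it exactly when $x\ge n(S)$. Our main theorem is the formula
\begin{equation}\label{main}
n(S)=\Big\lceil \frac{h}{\sqrt{\mu_j}}+c_j-\sum_{k\in S,\,k>j}s\Big(\frac{\mu_k}{\mu_j}\Big)+o(1)\Big\rceil,\qquad \eps\to0 .
\end{equation}
Here $h=1.1996\ldots$ is the positive root of $h\tanh h=1$, the constant $c_j$ does not depend on $S$ or $\eps$, and
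\begin{equation}\label{defs}
s(\theta)=\frac{\sqrt{1+\theta}\,\tanh(h\sqrt{1+\theta})\sinh(h\sqrt\theta)-\sqrt\theta\cosh(h\sqrt\theta)}{h\sinh h}.
\end{equation}
We have $0<s<\frac12$ on $(0,1]$, and $s(1)=0.102\ldots$ Thus {\bf (W1)} holds in this regime. On the other hand, {\bf (W2)} is false, already with twelve servers, and it stays false if ``one'' is replaced by any constant. We do not prove threshold optimality, or {\bf (W1)}, for arbitrary rates. These two questions remain open.

The usual method for this problem is to propagate convexity and supermodularity through value iteration. We work instead with the marginal cost of occupying a slow server, which obeys two comparison principles whatever the optimal policy may be. They identify it, to first order, with the value of an optimal stopping problem for reflected Brownian motion. Linking derivatives of a value function to optimal stopping is a classical idea in singular control, see \cite{BC,KS}. The sum in \eqref{main} comes from the next order, which solves a linear system of ordinary differential equations.

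Section 2 sets up the model and the Bellman equation. Section 3 estimates the marginal costs, and Section 4 establishes the threshold structure. Formula \eqref{main} and its consequences are proved in Section 5. The Appendix contains the proofs of three auxiliary lemmas.

\section{Ergodic Bellman equation}

\subsection{Notations and assumptions}

Let $\Kc=\{1,\dots,L\}$ be the set of slow servers. The following assumptions are in force throughout.

\medskip
{\bf (H1)} The arrival rate and the rate of the fast server are equal to one.

\medskip
{\bf (H2)} Server $k\in\Kc$ has rate $\mu_k=\eps\theta_k$, where $\theta_1>\dots>\theta_L>0$.

\medskip
We set
\[
\Theta=\sum_{k\in\Kc}\theta_k,\qquad \delta=\sqrt\eps,\qquad h_k=h/\sqrt{\theta_k}.
\]
The parameter $\eps$ is always taken small enough. The constants $C,c>0$, and those implied by $O(\cdot)$, depend only on $(\theta_k)$. We write $S+k$ for $S\cup\{k\}$ and $S-k$ for $S\setminus\{k\}$. For $S\ne\Kc$, the fastest idle slow server is $\ell(S)=\min(\Kc\setminus S)$.

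For a function $f$ of $(x,S)$, with $x\in\N=\{0,1,\dots\}$, we put $f(-1,S)=f(0,S)$ and
\begin{gather*}
\nabla f(x,S)=f(x+1,S)-f(x,S),\qquad \Delta f(x,S)=\nabla f(x,S)-\nabla f(x-1,S),\\
\Lc f(x,S)=\Delta f(x,S)+\sum_{k\in S}\mu_k\big[f(x,S-k)-f(x,S)\big].
\end{gather*}

It is convenient to relax the problem slightly. In the relaxed problem, the state evolves with generator $\Lc$, so the fast server works whenever $x\ge1$. At any time when $x\geq1$, the controller may make a \emph{move} $(x,S)\to(x-1,S+k)$ with $k\notin S$. The cost rate is $x+|S|$. A relaxed policy that never moves at $x=1$ is a policy for the original queue. The optimal policy that we find will be of this kind.

A \emph{threshold policy} is given by integers $\tilde n(S)\ge2$, for $S\ne\Kc$. In state $(x,S)$ it moves a job to $\ell(S)$ if and only if $x\ge\tilde n(S)$, and it repeats this rule until no move is called for.

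\subsection{Wellposedness}

\begin{Lemma}\label{L:exist}
Equation \eqref{bellman} has a solution $(g,V)$ with the following properties.
\begin{itemize}
\item[\rm(i)] $0\le V(x,S)\le C_\eps(1+x^2)$, and $V$ is nondecreasing in $x$ and in $S$.
\item[\rm(ii)] $V(x,S+j)\le V(x,S+k)$ if $j<k$ and $j,k\notin S$.
\item[\rm(iii)] No policy, original or relaxed, has average cost below $g$. A stationary policy that always selects a minimizer in \eqref{bellman} has average cost $g$.
\item[\rm(iv)] $1/(\Theta\eps)\le g\le L+1/(\Theta\eps)$.
\end{itemize}
\end{Lemma}
{\bf Proof.} See Appendix.\ep

We fix such a solution. For $k\notin S$ we define
\begin{align*}
Q(x,S)&=x+|S|-g+\Lc V(x,S),\\
p_k(x,S)&=V(x,S+k)-V(x,S),\\
u(x,S)&=V(x,S)-V(x-1,S),&&x\ge1,\\
D_k(x,S)&=V(x-1,S+k)-V(x,S)=p_k(x-1,S)-u(x,S),&&x\ge1.
\end{align*}
These four functions are nonnegative. At each state, $Q$ or one of the $D_k$ vanishes. Direct computation gives
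\begin{align}
\Delta V(x,S)&=g-x-|S|+\sum_{k\in S}\mu_kp_k(x,S-k)+Q(x,S),\label{id0}\\
Q(x,S+k)-Q(x,S)&=1+\Lc p_k(x,S)-\mu_kp_k(x,S),\label{id1}\\
Q(x-1,S+k)-Q(x,S)&=\Lc D_k(x,S)-\mu_kp_k(x-1,S),\qquad x\ge2.\label{id2}
\end{align}

\section{Marginal costs}

\subsection{Comparison principles and a priori estimates}

Let $\kappa=\frac12\sqrt{\mu_L}$ and $\psi(x)=\cosh\big(\kappa(x+\frac12)\big)$. This function is strictly increasing on $\N$, and
\begin{equation}\label{psi}
\Delta\psi=2(\cosh\kappa-1)\psi\le\tfrac12\mu_L\psi,\qquad
x\le\sum_{y<x}\psi(y)\le\frac{\sinh(\kappa x)}{\kappa}\le\frac{\psi(x)}\kappa .
\end{equation}

\begin{Lemma}\label{L:comp}
Fix $k\in\Kc$.
\begin{itemize}
\item[\rm(i)] Let $w:\N\to[0,\infty)$ be nondecreasing. Suppose that $\Delta w+1\le\mu_kw$, and that $w(x)\ge u(x,T)$ for all $x\ge1$ and $T\subset\Kc$. Then $p_k\le w$.
\item[\rm(ii)] Let $w(x,S)$, defined for $k\notin S$, be bounded above by a polynomial in $x$. Suppose that at each $(x,S)$ either $w(x,S)\le u(x+1,S)$, or both
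\[
\Lc w+1\ge\mu_kw\quad\text{and}\quad w(x-1,S+i)\ge w(x,S)\ \text{ whenever }x\ge1,\ i\notin S+k .
\]
Then $p_k\ge w$.
\end{itemize}
\end{Lemma}
{\bf Proof.} See Appendix.\ep

\begin{Proposition}\label{P:apriori}
At every state,
\begin{equation}\label{apriori}
|\Delta V(x,S)-g|\le C\delta g\,\psi(x),\qquad |u(x,S)-gx|\le Cg\,\psi(x).
\end{equation}
\end{Proposition}
{\bf Proof.} The number $M=\sup u/\psi$ is finite by Lemma \ref{L:exist}(i). Lemma \ref{L:comp}(i) gives $p_k\le1/\mu_k+M\psi$.

Starting from $(x,S)$, make moves with $D_k=0$ until a state $(x',T)$ with $Q(x',T)=0$ is reached. Then $V(x,S)=V(x',T)$. The same moves can be made from $(x+1,S)$, so $V(x+1,S)\le V(x'+1,T)$. They can also be made from $(x-1,S)$, except for the last one when $x'=0$. By monotonicity in $S$, we get $V(x-1,S)\le V(x'-1,T)$ in all cases. Hence, by \eqref{id0},
\[
\Delta V(x,S)\le\Delta V(x',T)\le g+\Theta\eps M\psi(x).
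\]
Since $u(x,S)=\sum_{y<x}\Delta V(y,S)$, \eqref{psi} yields $M\le(g+\Theta\eps M)/\kappa$. For small $\eps$ this gives $M\le2g/\kappa$, and so $\Delta V\le g+C\delta g\psi$.

Conversely, \eqref{id0} gives $\Delta V\ge g-x-L$. Moreover $x+L\le C\psi/\delta\le C\delta g\psi$, by Lemma \ref{L:exist}(iv). This proves the first estimate, and the second follows by summation.\ep

\subsection{First order asymptotics}

Define
\[
\Pi(\xi)=\frac{\cosh\xi}{\sinh h}\ \text{ for }|\xi|\le h,\qquad \Pi(\xi)=|\xi|\ \text{ for }|\xi|\ge h.
\]
Since $\coth h=h$, this function is $C^1$ with Lipschitz derivative. It satisfies $|\Pi'|\le1$, $\Pi(\xi)\ge|\xi|$, and $\Pi''\le\Pi$ almost everywhere. It is the classical value function for stopping a reflected Brownian motion with discounted linear reward, but we use only the properties just listed.

Let $\omega_k>0$ solve $2(\cosh\omega_k-1)=\mu_k$. Then $\omega_k^2\le\mu_k$ and $\omega_k=\sqrt{\mu_k}\,(1+O(\eps))$. Set
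\[
P_k(x)=\frac g{\omega_k}\,\Pi\big(\omega_k(x+\tfrac12)\big).
\]

\begin{Theorem}\label{T:price}
For all $x\in\N$ and $k\notin S$,
\begin{equation}\label{price}
|p_k(x,S)-P_k(x)|\le Cg\,\psi(x).
\end{equation}
\end{Theorem}
{\bf Proof.} We have $P_k\ge gx$ and $0\le\nabla P_k\le g$. With $\xi=\omega_k(x+\frac12)$,
\[
\Delta P_k(x)=g\omega_k\int_{-1}^1\Pi''(\xi+\omega_kt)(1-|t|)\,dt\le\mu_k(P_k(x)+g).
\]
Let $A$ be a large constant, and recall that $1\le\Theta\eps g$.

\emph{Upper bound.} Take $w=P_k+Ag\psi$. Then
\[
\Delta w+1-\mu_kw\le\mu_kg+1-\tfrac12\mu_kAg\le0,
\]
and $w\ge u$ by \eqref{apriori}. Lemma \ref{L:comp}(i) applies.

\emph{Lower bound.} Take $w=P_k-Ag\psi-g(L-|S|)$. Since $\nabla P_k\le g$, we have $w(x-1,S+i)\ge w(x,S)$. If $\omega_k(x+\frac32)\le h$, then $\Delta P_k(x)=\mu_kP_k(x)$, and
\[
\Lc w+1-\mu_kw\ge\tfrac12\mu_kAg-\Theta\eps g\ge0 .
\]
Otherwise $P_k(x)\le g(x+\frac32)$. Then $w(x,S)\le u(x+1,S)$, by \eqref{apriori} and $\psi(x+1)\le3\psi(x)$. Lemma \ref{L:comp}(ii) applies.\ep

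\section{Threshold structure}

The function $\psi$ is bounded on the \emph{window} $0\le x\le(h_L+1)/\delta$. From now on, the estimates written with $O(\cdot)$ are uniform in this window.

\subsection{Optimality of a threshold policy}

\begin{Proposition}\label{P:loc}
There is a constant $C$ such that, for all $j\notin S$,
\[
D_j(x,S)>0\ \text{ if }1\le x\le h_j/\delta-C\delta^{-1/2},\qquad
D_j(x,S)=0\ \text{ if }x\ge h_j/\delta+C\delta^{-1/2}.
\]
\end{Proposition}
{\bf Proof.} By \eqref{apriori} and \eqref{price}, in the window,
\[
D_j(x,S)=\frac g{\omega_j}\big[\Pi(\xi)-\xi\big]+O(g),\qquad \xi=\omega_j(x-\tfrac12).
\]
On $[0,h]$ we have $\Pi(\xi)-\xi\ge(h-\xi)^2/(2\sinh h)$. This proves the first claim. We also get $D_j(x_0,S)\le C_0g$ at $x_0=\lceil h/\omega_j\rceil+1$, for a constant $C_0$.

Let $a=c\delta g$ with $c=\theta_jh_j/8$. Choose $A$ with $cA^2\ge C_0$, and set
\[
x_1=x_0+L+\lceil A\delta^{-1/2}\rceil,\qquad \chi(x,S)=a\big[(x_1-x-|S|)^+\big]^2 .
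\]
Then $\chi\ge D_j$ at $x=x_0$. For $x_0\le x\le x_1$, \eqref{apriori} gives
\[
\Lc\chi\le2a+\Theta\eps a\big(2(x_1-x_0)+1\big)\le3a\le\mu_ju .
\]
For $x>x_1$ we have $\Lc\chi=0\le\mu_ju$.

Let $\eta>0$, and suppose that $E=D_j-\chi-\eta\psi$ is positive somewhere on $\{x\ge x_0,\ j\notin S\}$. It then attains a positive maximum at some $(x,S)$ with $x>x_0$, and $D_j(x,S)>0$. By \eqref{bellman}, one of two cases occurs.
\begin{itemize}
\item $D_i(x,S)=0$ for some $i\ne j$. Then $D_j(x,S)\le D_j(x-1,S+i)$, so $E(x-1,S+i)>E(x,S)$.
\item $Q(x,S)=0$. Then \eqref{id2} gives $\Lc D_j\ge\mu_j(D_j+u)>\eta\Lc\psi+\Lc\chi$, so $\Lc E(x,S)>0$.
\end{itemize}
Both contradict maximality. Letting $\eta\to0$, we get $D_j\le\chi$ for $x\geq x_0$. Hence $D_j=0$ for $x\ge x_1$.\ep

\begin{Theorem}\label{T:threshold}
For small $\eps$ and each $S\ne\Kc$, there is an integer $n(S)\ge2$ such that, with $j=\ell(S)$,
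\[
D_j(x,S)>0\ \text{ for }1\le x<n(S),\qquad D_j(x,S)=0\ \text{ for }x\ge n(S),
\]
and $Q(x,S)=0$ for $0\le x<n(S)$. The threshold policy $(n(S))$ is optimal for the original queue.
\end{Theorem}
{\bf Proof.} By Lemma \ref{L:exist}(ii), $D_k(x,S)\ge D_j(x,S)$ for all $k\notin S$. So $D_j(x,S)>0$ implies $Q(x,S)=0$. For $k\in S$, \eqref{price} gives
\begin{equation}\label{cross}
D_j(x,S-k)-D_j(x,S)=p_k(x,S-k)-p_k(x-1,S-k+j)=O(g).
\end{equation}
It also gives $\mu_jp_j\ge c\delta g$ in the window. Therefore, by \eqref{id2},
\[
\Delta D_j(x,S)\ge c\delta g-C\eps g>0
\]
at every $x\ge2$ in the window with $D_j(x,S)>0$. So $D_j(\cdot,S)$ has no positive local maximum at such a point. By Proposition \ref{P:loc}, it is positive at $x=1$ and vanishes from some point of the window onwards. Hence it vanishes from its first zero $n(S)$ onwards. Optimality follows from Lemma \ref{L:exist}(iii), since no move is made at $x=1$.\ep

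\subsection{Location of the thresholds up to a constant}

Fix $j\in\Kc$. For $j\notin T$, define
\[
\widehat P_j(x)=\frac{g\cosh\big(\omega_j(x+\frac12)\big)}{\omega_j\sinh h},\qquad
f(x,T)=\frac{p_j(x,T)-\widehat P_j(x)}g .
\]
Then
\begin{equation}\label{Phat}
\Delta\widehat P_j=\mu_j\widehat P_j,\qquad
\nabla\widehat P_j(x)=g\,\big(1+O(\eps)\big)\frac{\sinh(\omega_j(x+1))}{\sinh h}.
\end{equation}
For $x\le h_j/\delta+O(\delta^{-1/2})$ we have $\widehat P_j-P_j=O(g)$, and so $f=O(1)$ by \eqref{price}. Wherever $Q(x,T)=Q(x,T+j)=0$, identity \eqref{id1} becomes
\begin{equation}\label{feq}
\frac{\Delta f(x,T)}\eps=\theta_jf(x,T)+\sum_{k\in T}\theta_k\big[f(x,T)-f(x,T-k)\big]-\frac1{\eps g}.
\end{equation}

\begin{Lemma}\label{L:fit}
Let $\ell(S)=j$ and $n=n(S)$. Then $n=h_j/\delta+O(1)$, $Q(n+1,S)>0$, and
\begin{equation}\label{fit}
D_j(n-1,S)+Q(n,S)=\delta g\,h\sqrt{\theta_j}\,\big(1+o(1)\big).
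\end{equation}
\end{Lemma}
{\bf Proof.} The idle servers in $S+j$ are strictly slower than $j$. By Proposition \ref{P:loc}, $n=h_j/\delta+O(\delta^{-1/2})$, and $Q(x,S+j)=0$ for $x\le n$. Apply \eqref{id2} at $x=n$ and at $x=n+1$, and use \eqref{cross}:
\[
D_j(n-1,S)+Q(n,S)=\mu_jp_j(n-1,S)+O(\eps g),\qquad Q(n+1,S)=\mu_jp_j(n,S)+O(\eps g).
\]
Together with \eqref{price}, this gives \eqref{fit} and $Q(n+1,S)>0$.

Next, $D_j(n,S)=0$ implies
\begin{equation}\label{slope}
D_j(n-1,S)=\Delta V(n-1,S)-\nabla\widehat P_j(n-2)-g\,\nabla f(n-2,S).
\end{equation}
The left side is $O(\delta g)$ by \eqref{fit}, and $\Delta V=g+O(\delta g)$ by \eqref{apriori}. Equation \eqref{feq} holds for $T=S$ and $x<n$. Summing it gives $\nabla f(n-2,S)=O(\delta)$. Hence, by \eqref{Phat}, $\sinh(\omega_j(n-1))=\sinh h+O(\delta)$. This means $n=h_j/\delta+O(1)$.\ep

\section{Asymptotics of the thresholds}

\subsection{The limit system}

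We keep $j$ fixed. Set
\[
\pi_k(\xi)=\frac{\Pi(\sqrt{\theta_k}\,\xi)}{\sqrt{\theta_k}},\qquad
a_k(\xi)=\frac{\sinh(\sqrt{\theta_k}\,\xi)}{\sinh h},\qquad
b_k=\theta_k\int_0^{h_j}\pi_k(\xi)\,d\xi .
\]
For $k>j$ we have $b_k=a_k(h_j)$.

We look for continuous functions $\Phi_T$ on $[0,h_j]$, indexed by the sets $T$ with $j\notin T$. Writing $l=\ell(T)\le j$, we require that $\Phi_T$ be $C^2$ on $[0,h_l]$, that $\Phi_T'(0)=0$, and that
\begin{align}
\Phi_T''&=\theta_j\Phi_T+\sum_{k\in T}\theta_k(\Phi_T-\Phi_{T-k})-\Theta&&\text{on }[0,h_l],\label{sysa}\\
\Phi_T&=\Phi_{T+l}-a_j&&\text{on }[h_l,h_j],\ \text{ if }l<j,\label{sysb}\\
\Phi_T(h_j)&=\tfrac12-\tfrac12\Theta h_j^2+\sum_{k\in T}b_k&&\text{if }l=j.\label{sysc}
\end{align}

\begin{Lemma}\label{L:system}
This system has a unique solution. For $k\in T$ with $k>j$,
\begin{equation}\label{eta}
\Phi_T(\xi)-\Phi_{T-k}(\xi)=\eta_k(\xi):=a_k(h_j)\,\frac{\cosh(\sqrt{\theta_j+\theta_k}\,\xi)}{\cosh(\sqrt{\theta_j+\theta_k}\,h_j)} .
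\end{equation}
\end{Lemma}
{\bf Proof.} \emph{Uniqueness.} The difference $E$ of two solutions solves the homogeneous system. Suppose that $E$ has a positive maximum over $(\xi,T)$, and choose a maximizer with $|T|$ largest. Equations \eqref{sysb} and \eqref{sysc} exclude $\xi\ge h_{\ell(T)}$. For $\xi<h_{\ell(T)}$ we have $E_T''(\xi)\le0$. This also holds at $\xi=0$, because $E_T'(0)=0$. But \eqref{sysa} gives $E_T''(\xi)\ge\theta_jE_T(\xi)>0$, a contradiction. The same argument applies to $-E$.

\emph{Existence.} For $k>j$, define $\eta_k$ by \eqref{eta}. For $k<j$, set
\[
\eta_k(\xi)=a_j(h_k)\,\frac{\cosh(\sqrt{\theta_j+\theta_k}\,\xi)}{\cosh(\sqrt{\theta_j+\theta_k}\,h_k)}\ \text{ on }[0,h_k],\qquad \eta_k=a_j\ \text{ on }[h_k,h_j].
\]
Let $\Phi$ solve the scalar boundary value problem
\[
\Phi''=\theta_j\Phi+\sum_{k\ne j}\theta_k\eta_k-\Theta,\qquad \Phi'(0)=0,\qquad \Phi(h_j)=\tfrac12-\tfrac12\Theta h_j^2+\sum_{k\ne j}b_k,
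\]
and put $\Phi_T=\Phi-\sum_{k\notin T+j}\eta_k$. Each $k\notin T+j$ satisfies $k\ge\ell(T)$, so $\eta_k''=(\theta_j+\theta_k)\eta_k$ on $[0,h_{\ell(T)}]$. This gives \eqref{sysa}. Equation \eqref{sysb} holds by the definition of $\eta_l$. Equation \eqref{sysc} holds because $\eta_k(h_j)=b_k$ for $k>j$.\ep

\begin{Proposition}\label{P:conv}
For every fixed $C$ and every $T$ with $j\notin T$, as $\eps\to0$,
\[
f(x,T)-\Phi_T(\delta x\wedge h_j)\to0\qquad\text{uniformly in }0\le x\le h_j/\delta+C.
\]
Moreover, if $\ell(S)=j$, then $\delta^{-1}\nabla f(n(S)-2,S)\to\Phi_S'(h_j)$.
\end{Proposition}
{\bf Proof.} \emph{Step 1. Equicontinuity.} Let $l=\ell(T)$. By Theorem \ref{T:threshold} and Lemma \ref{L:fit}, applied to server $l$, there is $C_1$ such that \eqref{feq} holds for $x\le h_l/\delta-C_1$. On this range $\nabla f(x,T)=O(\delta)$. By \eqref{apriori} and \eqref{Phat}, $\Delta f=O(\delta)$ throughout the window. So the bound on $\nabla f$ extends over any bounded number of further sites.

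If $l<j$ and $x\ge h_l/\delta+C_1$, then $D_l(x,T)=D_l(x,T+j)=0$. Hence $p_j(x,T)=p_j(x-1,T+l)$, that is,
\begin{equation}\label{shift}
f(x,T)=f(x-1,T+l)-\nabla\widehat P_j(x-1)/g .
\end{equation}
Descending induction on $|T|$ now gives $\nabla f(x,T)=O(\delta)$ for all $x\le h_j/\delta+C$. So the linear interpolations of $f(\cdot,T)$, as functions of $\xi=\delta x$, are bounded and uniformly Lipschitz. Let $(\Phi_T)$ be a uniform limit along a sequence $\eps\to0$.

\emph{Step 2. Identification of the limit.} We have $1/(\eps g)\to\Theta$. Summing \eqref{feq} from $0$ to $x$ expresses $\delta^{-1}\nabla f(x,T)$ as a Riemann sum. This yields \eqref{sysa}, the condition $\Phi_T'(0)=0$, and the stated convergence of $\delta^{-1}\nabla f$. Equation \eqref{sysb} is the limit of \eqref{shift}.

Now let $\ell(S)=j$ and $n=n(S)$. Sum \eqref{id0} over $x<n$, where $Q=0$, and use \eqref{price}:
\[
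u(n,S)=gn+g\Big(-\tfrac12\Theta h_j^2+\sum_{k\in S}b_k\Big)+o(g).
\]
By Lemma \ref{L:fit}, $\omega_j(n-\frac12)=h+O(\delta)$. The function $\cosh\xi/\sinh h$ is tangent to $\xi$ at $\xi=h$, so $\widehat P_j(n-1)=g(n-\frac12)+O(\delta g)$. The equality $p_j(n-1,S)=u(n,S)$ then gives \eqref{sysc}. By Lemma \ref{L:system}, the whole family converges.\ep

\subsection{The proof of (\ref{main})}

\begin{Theorem}\label{T:main}
There are constants $c_1,\dots,c_L$, depending only on $(\theta_k)$, such that \eqref{main} holds for every $S\ne\Kc$, with $j=\ell(S)$. The same formula holds for the thresholds of every optimal threshold policy. Moreover,
\[
c_1=\frac\Theta{\theta_1}\Big(\frac1{h^2}-\frac12\Big)-\frac1{2h^2}.
\]
\end{Theorem}
{\bf Proof.} \emph{Step 1. The policy of Theorem \ref{T:threshold}.} Let $n=n(S)$. Since $Q(n-1,S)=0$, \eqref{id0} and \eqref{price} give
\[
\frac{\Delta V(n-1,S)}g=1+\delta\Big(\sum_{k\in S}\theta_k\pi_k(h_j)-\Theta h_j\Big)+o(\delta).
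\]
By \eqref{Phat}, Lemma \ref{L:fit} and $\coth h=h$,
\[
\frac{\nabla\widehat P_j(n-2)}g=1+\delta h\sqrt{\theta_j}\,\Big(n-1-\frac{h_j}\delta\Big)+O(\eps).
\]
Insert these two expansions and Proposition \ref{P:conv} into \eqref{slope}. We obtain
\begin{equation}\label{zS}
\frac{D_j(n-1,S)}{\delta g\,h\sqrt{\theta_j}}=z(S)-n+1+o(1),
\end{equation}
where
\[
z(S)=\frac{h_j}\delta+\frac{\sum_{k\in S}\theta_k\pi_k(h_j)-\Theta h_j-\Phi_S'(h_j)}{h\sqrt{\theta_j}} .
\]
By \eqref{fit}, the left side of \eqref{zS} lies between $0$ and $1+o(1)$. Hence $n=\lceil z(S)+o(1)\rceil$.

Define $c_j=z(\{1,\dots,j-1\})-h_j/\delta$. By \eqref{eta}, adding a server $k>j$ to $S$ changes $z(S)$ by
\[
\frac{\theta_k\pi_k(h_j)-\eta_k'(h_j)}{h\sqrt{\theta_j}}=-s\Big(\frac{\theta_k}{\theta_j}\Big).
\]
Since $h_j/\delta=h/\sqrt{\mu_j}$, this proves \eqref{main}.

For $j=1$, the function $\Phi_\emptyset-\Theta/\theta_1$ is a multiple of $\cosh(\sqrt{\theta_1}\,\xi)$. Then \eqref{sysc} gives
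\[
\Phi_\emptyset'(h_1)=\frac{\sqrt{\theta_1}}h\Big[\frac12-\frac\Theta{\theta_1}\Big(1+\frac{h^2}2\Big)\Big],
\]
and the value of $c_1$ follows.

\emph{Step 2. Other optimal threshold policies.} Under a threshold policy $\tilde n$, all servers work outside a finite set of states. There is one recurrent class, and the stationary law has geometric tails. By Dynkin's formula for $V$, the average cost equals $g$, plus the stationary mean of $Q$, plus the stationary rate of moves weighted by the corresponding $D_k$. So an optimal $\tilde n$ selects a minimizer in \eqref{bellman} at every state that it visits recurrently.

Every state $(x,\Kc)$ is recurrent, since it is reached by arrivals followed by fast completions. Start there with $x\le n+1$, and let the servers outside $S+j$ finish one after another. By Proposition \ref{P:loc}, the policy must wait each time. Then let $j$ finish. This shows that $(x,S)$ is visited recurrently for all $x\le n+1$.

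Now $D_j(x,S)>0$ for $1\le x<n$, and $Q(n+1,S)>0$. Hence $\tilde n(S)\in\{n,n+1\}$. The value $n+1$ requires $Q(n,S)=0$. In that case \eqref{fit} and \eqref{zS} give $z(S)=n+o(1)$, so again $\tilde n(S)=\lceil z(S)+o(1)\rceil$.\ep

\begin{Remark}{\rm
The following check is not part of the proof. For $L=1$ and $\theta_1=1$, formula \eqref{main} without its error term predicts that the threshold passes from $2$ to $3$ at $\eps\approx0.31$. At $\eps=0.31$, the balance equations give the costs $3.702$ and $3.705$ for these two thresholds.}
\end{Remark}

\subsection{Dependence on the slower servers}

\begin{Lemma}\label{L:s}
We have $0<s(\theta)<\frac12$ for $0<\theta\le1$, and $s(1)>\frac1{10}$.
\end{Lemma}
{\bf Proof.} See Appendix.\ep

\begin{Corollary}\label{C:weber}
{\rm(i)} For small $\eps$, every optimal threshold policy satisfies
\[
\tilde n(S)-\tilde n(S+k)\in\{0,1\}
\]
whenever $k\notin S$, $k>\ell(S)$. Thus {\bf (W1)} holds.

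\noindent{\rm(ii)} For every integer $m\ge1$, there is a stable queue with $10m+2$ servers of distinct rates that has an optimal threshold policy, and in which every such policy satisfies
\[
\tilde n(\emptyset)-\tilde n(\{2,\dots,L\})\ge m+1 .
\]
Both numbers are thresholds for the second fastest server. Thus {\bf (W2)} is false, with any constant in place of one.
\end{Corollary}
{\bf Proof.} Part (i) follows from Theorem \ref{T:main} and $0<s<\frac12$.

For (ii), let $L=10m+1$. By Lemma \ref{L:s} and the continuity of $s$, we can choose $\theta_2>\dots>\theta_L$ so close to $\theta_1$ that
\[
\Sigma:=\sum_{k=2}^Ls(\theta_k/\theta_1)>m .
\]
Fix $0<\eta<\min(1,\Sigma-m)$. For a large integer $N$, choose $\eps$ such that $h/\sqrt{\eps\theta_1}+c_1=N+\eta$. Then Theorem \ref{T:main} gives $\tilde n(\emptyset)=N+1$ and $\tilde n(\{2,\dots,L\})\le N-m$.\ep

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{L:exist}}

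We use the vanishing discount method in its standard form for queues, see \cite{Sen}. The couplings are also standard, see \cite{Web,Ryk}. Let $V^\beta$ be the value function of the relaxed problem with discount rate $\beta>0$. It solves \eqref{bellman} with $g$ replaced by $\beta V^\beta(x,S)$.

\emph{Step 1. Couplings.} Drive two systems by the same Poisson clocks, starting from $x\le x'$ and $S\subset S'$. When the primed system assigns a job to a slow server, the other does the same if $x=x'$, and does nothing otherwise. The order is preserved. This remains true when the primed system follows a policy of the original queue, even one that idles the fast server. So $V^\beta$ is monotone, and it is a lower bound for the discounted cost of the original policies.

Next let $j<k$. Start one system from $(x,S+j)$ and a primed system from $(x,S+k)$. Couple the two extra jobs so that the one at $j$ finishes no later than the one at $k$. The first system copies the moves of the primed system, using $k$ when the latter uses $j$. The states then either coincide or become ordered as above. Hence $V^\beta(x,S+j)\le V^\beta(x,S+k)$.

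\emph{Step 2. Bounds.} Let $N_t$ be the number of jobs in the system. Consider an $M/M/1$ queue with arrival rate $1$ and service rate $1+\Theta\eps$. Its stationary mean is $1/(\Theta\eps)$. Under every policy, $N_t$ dominates such a queue.

Under the policy that moves whenever $x\ge2$, all servers work when $N_t>L$. So $(N_t-L)^+$ is dominated by such a queue. Under this policy, $N_t^2$ has drift at most $-2\Theta\eps N_t+C$ when $N_t>L$, and the empty state is accessible from every state. Hence the expected cost incurred before the system empties is at most $C_\eps(1+x^2)$. Therefore
\[
0\le V^\beta(x,S)-V^\beta(0,\emptyset)\le C_\eps(1+x^2),\qquad \beta V^\beta(0,\emptyset)\le L+1/(\Theta\eps).
\]

\emph{Step 3. Passage to the limit.} Along a sequence $\beta\to0$, we have $\beta V^\beta(0,\emptyset)\to g$ and $V^\beta-V^\beta(0,\emptyset)\to V$ pointwise. Each equation involves finitely many states, so \eqref{bellman}, (i) and (ii) follow.

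The upper limit of the Abel means of a nonnegative function is at most that of its Ces\`aro means. So every policy has average cost at least $g$. For a policy that selects minimizers, Dynkin's formula and $V\ge0$ give $\E\int_0^TN_t\,dt\le gT+V(x,S)$. This proves (iii), and (iv) follows from Step 2.\ep

\subsection{Proof of Lemma \ref{L:comp}}

Let $\eta>0$. It suffices to show that the function $E$ below is nonpositive, and then to let $\eta\to0$. In both parts, $E\to-\infty$ as $x\to\infty$. So if $E$ is positive somewhere, it has a positive maximum at some $(x,S)$, and $\Lc E(x,S)\le0$.

(i) Take $E=p_k-w-\eta\psi$, and apply \eqref{bellman} at $(x,S)$.
\begin{itemize}
\item If $Q(x,S)=0$, then \eqref{id1} gives $\Lc p_k\ge\mu_kp_k-1$. Hence $\Lc E\ge\mu_kE>0$.
\item If $D_i(x,S)=0$ with $i\ne k$, then $p_k(x,S)\le p_k(x-1,S+i)$, because $D_i(x,S+k)\ge0$. Hence $E(x-1,S+i)>E(x,S)$.
\item If $D_k(x,S)=0$, then $p_k(x,S)=u(x,S+k)\le w(x)$. Hence $E(x,S)<0$.
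\end{itemize}
Each case is a contradiction.

(ii) Take $E=w-p_k-\eta\psi$. Since $p_k(x,S)\ge u(x+1,S)$, the second alternative of the hypothesis holds at $(x,S)$. Apply \eqref{bellman} at $(x,S+k)$.
\begin{itemize}
\item If $Q(x,S+k)=0$, then \eqref{id1} gives $\Lc p_k\le\mu_kp_k-1$. Hence $\Lc E\ge\mu_kE>0$.
\item If $D_i(x,S+k)=0$, then $p_k(x,S)\ge p_k(x-1,S+i)$, because $D_i(x,S)\ge0$. Hence $E(x-1,S+i)>E(x,S)$.
\end{itemize}
Again each case is a contradiction.\ep

\subsection{Proof of Lemma \ref{L:s}}

Let $F(t)=\sqrt t\tanh\sqrt t$ and $G(t)=\sqrt t\coth\sqrt t$. Then
\[
s(\theta)=\frac{\sinh(h\sqrt\theta)}{h^2\sinh h}\Big[F\big(h^2(1+\theta)\big)-G(h^2\theta)\Big].
\]
The expansions
\[
F(t)=\sum_{n\ge0}\frac{2t}{t+\pi^2(n+\frac12)^2},\qquad G(t)=1+\sum_{n\ge1}\frac{2t}{t+\pi^2n^2}
\]
show that $F$ is increasing and concave, and that $1\le G(t)\le1+t/3$.

Evaluating $x\tanh x$ at $1.199$ and $1.2$ gives $1.199<h<1.2$, and then $1.585<F(2h^2)<1.587$. Since $F(h^2)=1$, concavity gives
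\[
F\big(h^2(1+\theta)\big)\ge1+0.585\,\theta>1+0.48\,\theta\ge G(h^2\theta).
\]
So $s(\theta)>0$. Also $s(\theta)\le0.587/h^2<\frac12$. Finally $G(h^2)=h^2$, so
\[
s(1)=\frac{F(2h^2)}{h^2}-1>\frac{1.585}{1.44}-1>\frac1{10}.
\]
\ep

\small
\begin{thebibliography}{99}

\bibitem{ACGT} Agrawala A. K., Coffman E. G., Garey M. R. and S. K. Tripathi (1984): ``A stochastic optimization algorithm minimizing expected flow times on uniform processors'', {\it IEEE Trans. Computers}, {\bf 33}, 351--356.

\bibitem{BC} Bather J. and H. Chernoff (1967): ``Sequential decisions in the control of a spaceship'', {\it Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, {\bf 3}, 181--207.

\bibitem{Efr} Efrosinin D. (2004): {\it Controlled queueing systems with heterogeneous servers}, PhD thesis, Universit\"at Trier.

\bibitem{KS} Karatzas I. and S. E. Shreve (1984): ``Connections between optimal stopping and singular stochastic control I. Monotone follower problems'', {\it SIAM J. Control Optim.}, {\bf 22}, 856--877.

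\bibitem{K95} Koole G. (1995): ``A simple proof of the optimality of a threshold policy in a two-server queueing system'', {\it Systems Control Lett.}, {\bf 26}, 301--303.

\bibitem{K22} Koole G. (2022): ``The slow-server problem with multiple slow servers'', {\it Queueing Systems}, {\bf 100}, 469--471.

\bibitem{LK} Lin W. and P. R. Kumar (1984): ``Optimal control of a queueing system with two heterogeneous servers'', {\it IEEE Trans. Automat. Control}, {\bf 29}, 696--703.

\bibitem{LV} Luh H. P. and I. Viniotis (2002): ``Threshold control policies for heterogeneous server systems'', {\it Math. Methods Oper. Res.}, {\bf 55}, 121--142.

\bibitem{RM} Rosberg Z. and A. M. Makowski (1990): ``Optimal routing to parallel heterogeneous servers: small arrival rates'', {\it IEEE Trans. Automat. Control}, {\bf 35}, 789--796.

\bibitem{Ryk} Rykov V. V. (2001): ``Monotone control of queueing systems with heterogeneous servers'', {\it Queueing Systems}, {\bf 37}, 391--403.

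\bibitem{Sen} Sennott L. I. (1999): {\it Stochastic Dynamic Programming and the Control of Queueing Systems}, Wiley, New York.

\bibitem{VZ} de V\'ericourt F. and Y.-P. Zhou (2006): ``On the incomplete results for the heterogeneous server problem'', {\it Queueing Systems}, {\bf 52}, 189--191.

\bibitem{Wal} Walrand J. (1984): ``A note on `Optimal control of a queuing system with two heterogeneous servers'\,'', {\it Systems Control Lett.}, {\bf 4}, 131--134.

\bibitem{Wang} Wang W., Ameen T., Chen Y., Hong Y., Nichols J. and M. Zurek (2026): ``Optimality of a threshold policy for a queueing system with one fast server and two identical slow servers'', preprint arXiv:2607.22580.

\bibitem{Web} Weber R. (1993): ``On a conjecture about assigning jobs to processors of differing speeds'', {\it IEEE Trans. Automat. Control}, {\bf 38}, 166--170.

\end{thebibliography}
\end{document}
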